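\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Eigenline cycles and the push-forward map]{Eigenline cycles and the image of the push-forward map in twisted K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every odd twisted K-class of a manifold, for any twisting in $H^3$, is the Carey--Wang push-forward of the class $1$ from an immersed hypersurface. Every even class is the push-forward of $1$ from a manifold of the same dimension. Both results come from an explicit formula in terms of eigenlines. The self-intersections cannot be avoided: from dimension five on, and not before, the charges of embedded Freed--Witten branes can have infinite index in the odd twisted K-group. No bound on the number of sheets is enough either, and in even degree immersions do not always suffice.
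\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K-oriented map $f:X\to Y$ of smooth manifolds induces a push-forward map in complex K-theory \cite{AH}. Carey and Wang \cite{CW} removed the $Spin^c$ hypothesis and allowed a twisting $\sigma\in H^3(Y,\ZZ)$. Their main theorem provides a homomorphism
\begin{equation}\label{eq:CW}
f_!:K^*_{f^*\sigma+W_3(f)}(X)\longrightarrow K^*_\sigma(Y),
\end{equation}
which shifts degrees by $\dim Y-\dim X$. When the twisting on the left is trivialized, \eqref{eq:CW} turns ordinary vector bundles into twisted K-classes. This is of most interest when $\sigma$ has infinite order, since $Y$ then carries no non-zero twisted bundle of finite rank.

An \emph{immersed brane} in $(Y,\sigma)$ consists of an immersion $f:Q\to Y$ of a closed manifold with oriented normal bundle $\nu$, a trivialization of the twisting $f^*\sigma+W_3(\nu)$ (the Freed--Witten condition \cite{FW}), and a class $\eta\in K^*(Q)$. The codimension is arbitrary, and $Q$ need not be connected. The \emph{charge} of the brane is $f_!(\eta)$. Its \emph{multiplicity} is the largest number of points in a fibre of $f$. The branes of \cite[Theorem 1.1(3)]{CW} are the embedded ones in a spin manifold.

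The theorem of Carey and Wang gives every brane a charge, but does not say which classes are charges. We strengthen it to a realization theorem with control of the dimension, the singularities and the class $\eta$, and we show that this control cannot be tightened to embeddings. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth $n$-manifold and let $\sigma\in H^3(Y,\ZZ)$.
\begin{enumerate}
\item Every element of $K^1_\sigma(Y)$ equals $f_!(1)$ for some cooriented codimension one immersion $f:Z\to Y$ of a closed manifold and some trivialization of $f^*\sigma$.
\item Every element of $K^0_\sigma(Y)$ equals $f_!(1)$, where $Z$ is a closed $n$-manifold, $f:Z\to Y$ is the projection of a cooriented immersion $Z\to\RR\times Y$, and $f^*\sigma$ is trivialized.
\end{enumerate}
These statements are sharp in the following sense.
\begin{enumerate}
\setcounter{enumi}{2}
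\item If $Y$ is closed and oriented and $n\le4$, the charges of embedded branes generate $K^1_\sigma(Y)$. For each $n\ge5$ there is a closed spin $n$-manifold with a twisting for which they generate a subgroup of infinite index. For each $n\geq 10$ there is such an example for $K^0_\sigma$.
\item For each $r$ there is a closed spin manifold with a twisting for which the charges of immersed branes of multiplicity at most $r$ generate a subgroup of infinite index in $K^1_\sigma$.
\item For each $n\ge16$ there is a closed spin $n$-manifold with a twisting of infinite order for which the charges of immersed branes do not generate $K^0_\sigma$.
\end{enumerate}
\end{theorem}

The five-dimensional example is the product of the Heisenberg nilmanifold with $S^2$. We do not claim that the bounds $10$ and $16$ are the least possible.

The construction \eqref{eq:CW} has since been extended to other cohomology theories and to groupoids; see \cite{ABG,CK,La}. On realization, the closest result is due to Wang \cite{Wa}, see also \cite{BCW}: every twisted K-class of a closed manifold comes from a K-class on some twisted $Spin^c$ manifold mapping to it. That result, like Khorami's universal coefficient theorem \cite{Kh}, is stable under Bott periodicity and controls neither the dimension of the cycle nor its singularities.

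For $\sigma=0$, parts (1) and (2) are a geometric form of the Segal--Becker splitting \cite{Se,Be} and of its delooping, which comes from the stable splitting of the unitary group \cite{Mi,Cr}. Schwede \cite{Sc} has recently refined these splittings to all compact Lie groups at once. A twisting of infinite order has no reduction to a compact group, and is not covered by these theorems. In the negative direction, Evslin and Sati \cite{ES} discussed charges associated with homology classes that no submanifold represents. Their examples have $\sigma=0$, where every class is the charge of a brane with $Q=Y$. The failures in (3)--(5) are caused by the twisting, and those in (3) and (4) persist over $\QQ$.

The main technical result is a formula which inverts the push-forward map. The idea of recovering a class from a space of eigenlines is taken from the splittings just mentioned. A class in $K^1_\sigma(Y)$ is represented by a twisted family $g$ of invertible operators of the form $1+\text{compact}$. Let $Z_g$ be the space of pairs consisting of a point $y\in Y$ and an eigenline of $g(y)$ with negative real eigenvalue. Let $f:Z_g\to Y$ be the projection, and let $t$ be the tautological family of rank one projections on $Z_g$. It trivializes $f^*\sigma$.

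\begin{theorem}\label{thm:formula}
After an arbitrarily small perturbation, $g$ is regular in the sense of Definition \ref{def:regular}. For regular $g$, the space $Z_g$ is a closed $(n-1)$-manifold with a canonical stable isomorphism $TZ_g\oplus\RR\cong f^*TY$, and
\[
[g]=f_![t]\quad\text{in }K^1_\sigma(Y).
\]
\end{theorem}

Section 2 fixes conventions. Theorem \ref{thm:formula} is proved in Section 3 and Theorem \ref{thm:main} in Section 4. The last section deduces a twisted Segal--Becker splitting and returns to the index and to D-branes.

\section{Review of twisted K-theory and the push-forward map}

Manifolds are smooth and second countable and, except for bordisms, have no boundary. K-theory has compact supports.

A twisting on $Y$ is a bundle $\cA$ of $C^*$-algebras with fibre the compact operators $\cK(\cH)$, associated to a smooth principal bundle for the Banach Lie group $PU(\cH)$. Each $\sigma\in H^3(Y,\ZZ)$ is the Dixmier--Douady class of such a bundle; see \cite{AS1}, and \cite{MW} for smoothness. We fix $\cA$, use its pull-backs on spaces over $Y$, and put
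\[
K^i_\sigma(Y)=K_i(C_0(Y,\cA))
\]
as in \cite{Ro,AS1}. Let $\cG(Y)$ be the set of pointwise invertible sections $g=1+k$, where $k$ is a smooth compactly supported section of $\cA\otimes M_m(\CC)$ for some $m$. By density of such sections, $K^1_\sigma(Y)$ is the quotient of $\cG(Y)$ by smooth compactly supported homotopies and by $g\sim g\oplus1$.

\begin{definition}
A \emph{line} along $f:Z\to Y$ is a smooth section $t$ of some $f^*\cA\otimes M_m(\CC)$ whose values are projections of rank one.
\end{definition}

Given a line $t$, the bundle $f^*\cA\otimes M_m(\CC)$ consists of the compact operators on the Hilbert bundle $(f^*\cA\otimes M_m(\CC))t$. So $t$ trivializes the twisting. For closed $Z$, the resulting isomorphism $K^*(Z)\cong K^*_{f^*\sigma}(Z)$ sends $1$ to $[t]$. Conversely, a line exists whenever $f^*\sigma=0$.

For closed $Z$, the map $f_!$ is obtained by lifting $f$ to an embedding in $Y\times\CC^N$ and composing the Thom isomorphism of the normal bundle, extension by zero, and the inverse Bott isomorphism \cite[\S4]{CW}, \cite[\S2]{Wa}. We use the following standard properties.
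\begin{enumerate}
\item It is functorial, and invariant under homotopy and bordism.
\item It satisfies $f_!(f^*L\cdot\eta)=L\cdot f_!(\eta)$ for line bundles $L$ on $Y$.
\item It commutes with extension by zero from open subsets, with restriction to properly embedded submanifolds transverse to $f$, and with pull-back along $Y\times S^2\to Y$.
\end{enumerate}

Fix a smooth map $\gamma:\RR\to U(1)$ which is $1$ outside a compact set, equals $-e^{ix}$ near $0$, and takes the value $-1$ only at $0$. We take $\beta=[\gamma]\in K^1(\RR)$ as the Thom class of $\RR$, and write $\beta_\CC\in K^0(\CC)$ for the Bott class.

\begin{definition}
Let $\dim Z=\dim Y-1$. A \emph{complex structure} on $f:Z\to Y$ is a real isomorphism
\[
TZ\oplus\RR\oplus V_0\cong f^*TY\oplus V_1,
\]
with $V_0,V_1$ complex vector bundles, taken up to homotopy and addition of the same complex bundle to both sides. A \emph{framing} is defined in the same way with $V_0=V_1$ a product bundle, only product bundles being added.
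\end{definition}

A complex structure writes the stable normal bundle as the sum of $\RR$ and a complex bundle. The product of $\beta$ with the complex Thom class is then a K-orientation of $f$.

Finally, we use the Atiyah--Hirzebruch spectral sequence. Its first non-zero differential is $d_3x=Sq^3_\ZZ x-\sigma\cup x$ \cite{Ro,AS2}.

\section{Eigenline cycles in twisted K-theory}

\subsection{Construction of the cycle}

Let $g=1+k\in\cG(Y)$, and write $\cA$ for $\cA\otimes M_m(\CC)$. Let $P\to Y$ be the bundle of rank one projections in $\cA$. It carries a Hilbert bundle $\cE$, with fibre $\cE_p=\cA_y\,p$ at a point $p$ over $y$. Put
\[
Z_g=\{(p,\lambda)\in P\times(0,\infty):(g+\lambda)p=0\},\qquad f(p,\lambda)=y,\qquad t(p,\lambda)=p.
\]
Thus $Z_g$ is the zero set of a section of $\cE$ over $P\times(0,\infty)$.

The space $Z_g$ is compact. Indeed, it lies over the support of $k$, and $\lambda$ and $\lambda^{-1}$ are bounded on it by $\sup\|g\|$ and $\sup\|g^{-1}\|$. In a local trivialization, a unit eigenvector satisfies $v=-(1+\lambda)^{-1}k(y)v$. Since $k$ is norm continuous with compact values, any sequence of such triples $(y,\lambda,v)$ with $y$ convergent has a convergent subsequence. The same argument applies to compact families of sections $g$.

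Choose a connection on the principal bundle. The vertical tangent vectors of $P$ at $p$ are $a+a^*$ with $a\in(1-p)\cA_y\,p$. At a zero we have $(g+\lambda)a^*=0$. So the derivative of the section, in the direction $(v,a,\mu)$ with $v\in T_yY$ and $\mu\in\RR$, is
\[
(\nabla_vk)p+(g+\lambda)a+\mu p .
\]
Replace $(a,\mu)$ by the coordinate $e=(1+\lambda)a+\mu p$. It ranges over the real hyperplane $\cE^0=\{e\in\cE:\operatorname{Im}\operatorname{tr}e=0\}$. The derivative becomes
\begin{equation}\label{eq:D}
D:f^*TY\oplus\cE^0\to\cE,\qquad D(v,e)=Bv+(1+C)e,
\end{equation}
where
\[
Bv=(\nabla_vk)p,\qquad Ce=(1+\lambda)^{-1}k(1-p)e .
\]
The operator $C$ is compact and complex linear on $\cE$. Hence $D$ is Fredholm of real index $n-1$.

\begin{definition}\label{def:regular}
The section $g$ is \emph{regular} if $D$ is onto at every point of $Z_g$.
\end{definition}

For regular $g$, the implicit function theorem makes $Z_g$ a closed $(n-1)$-manifold.

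\begin{lemma}\label{lem:generic}
Let $S\subset Y$ be a closed subset, possibly empty, and suppose that $D$ is onto at all zeros over $S$. Then $g$ can be made regular by an arbitrarily small perturbation with compact support in $Y-S$.
\end{lemma}

\begin{proof}
The zeros at which $D$ is not onto form a compact set over $Y-S$. Every vector in $\cE_p$ has the form $hp$, and surjectivity is an open condition. So there are smooth sections $h_1,\dots,h_N$ of $\cA$, compactly supported in $Y-S$, such that the $h_ip$ span the cokernel of $D$ over $\RR$ at every zero.

For small $u\in\RR^N$, the section $g_u=g+\sum u_ih_i$ is invertible. By compactness, $(u,p,\lambda)\mapsto(g_u+\lambda)p$ has a surjective Fredholm derivative at all its zeros with $u$ small. These zeros form a finite-dimensional manifold, and $g_u$ is regular when $u$ is a regular value of its projection to $\RR^N$. Sard's theorem finishes the proof.
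\end{proof}

Let $g$ be regular, and let $\hat D$ be given by the formula \eqref{eq:D} on all of $f^*TY\oplus\cE$. The functional $\operatorname{Im}\operatorname{tr}e$ maps $\ker\hat D$ onto $\RR$ with kernel $TZ_g$, so $\ker\hat D\cong TZ_g\oplus\RR$.

Choose a complex vector bundle $V_0$ on $Z_g$ and a complex linear map $\theta:V_0\to\cE$ such that $(1+C,\theta):\cE\oplus V_0\to\cE$ is onto. Let $V_1$ be the kernel of this map, and let $W$ be the kernel of $(\hat D,\theta)$. There are exact sequences
\[
0\to\ker\hat D\to W\to V_0\to0,\qquad 0\to V_1\to W\to f^*TY\to0 .
\]
They give a complex structure on $f$:
\begin{equation}\label{eq:structure}
TZ_g\oplus\RR\oplus V_0\cong f^*TY\oplus V_1 .
\end{equation}
It does not depend on the choices. Connections form an affine space, and two choices $\theta,\theta'$ are compared through $(\theta,\tau\theta')$ and $(\tau\theta,\theta')$ for $0\le\tau\le1$.

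Since $C$ is a compact operator and $Z_g\times[0,1]$ is compact, we can take $V_0$ to be a product bundle such that $(1+\tau C,\theta)$ is onto for all $\tau\in[0,1]$. The kernels form a complex vector bundle on $Z_g\times[0,1]$ with ends $V_0$ and $V_1$. This refines \eqref{eq:structure} to a framing, which is independent of the choices for the same reason. We define
\[
\Phi(g)=f_![t]\in K^1_\sigma(Y).
\]

\begin{remark}\label{rem:block}
Suppose that $\cE$ is replaced by $\cE\oplus\cE'$, and $\hat D$ by
\[
(v,e,e')\mapsto\bigl(\hat D(v,e),\,B'v+(1+C')e'\bigr),
\]
where $1+C'$ is complex linear and invertible. Regularity is unaffected. With the same $\theta$, forgetting $e'$ identifies the two exact sequences above with the old ones. So the complex structure, and hence the K-orientation, is unchanged. If $C'=0$, the framing is unchanged too.
\end{remark}

\subsection{Naturality of the cycle}

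\begin{proposition}\label{prop:Phi}
The class $\Phi(g)$ depends only on $[g]$. The resulting map $\Phi:K^1_\sigma(Y)\to K^1_\sigma(Y)$ has the following properties.
\begin{enumerate}
\item[(a)] It is additive.
\item[(b)] It commutes with extension by zero, with restriction to properly embedded submanifolds, and with pull-back along $Y\times S^2\to Y$.
\item[(c)] It commutes with multiplication by line bundles.
\item[(d)] If $Y=\RR\times Z$, with $Z$ closed and the twisting pulled back from $Z$, then $\Phi$ fixes $\beta\times[t]$ for every line $t$ on $Z$.
\item[(e)] It satisfies $\Phi(\xi\times\beta_\CC)=\Phi(\xi)\times\beta_\CC$ on $Y\times\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $g$ by $g\oplus1$ changes nothing, by Remark \ref{rem:block} with $C'=0$. A homotopy between regular sections can be taken constant near its ends. Lemma \ref{lem:generic} makes it regular on $Y\times[0,1]$ without changing it there. Its zero set is then a framed bordism carrying a line. So $\Phi$ is well defined.

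(a) Represent two classes by unitary sections $g$ and $h$. The path $1+\tau(h-1)$, $1\le\tau\le2$, consists of invertible sections, so we may replace $h$ by $2h-1$. Now $g$ and $h$ are normal, with spectra on the circles $|z|=1$ and $|z+1|=2$. Make both regular by perturbations of norm less than $1/2$. Their negative spectra then lie in the disjoint intervals $(-\frac32,-\frac12)$ and $(-\frac72,-\frac52)$. Hence $Z_{g\oplus h}=Z_g\sqcup Z_h$. Along $Z_g$, Remark \ref{rem:block} applies with $B'=0$ and $1+C'=(1+\lambda)^{-1}(h+\lambda)$. The same holds along $Z_h$ with the roles exchanged. So $g\oplus h$ is regular and $\Phi(g\oplus h)=\Phi(g)+\Phi(h)$.

(b) Extension by zero leaves the cycle unchanged, and pull-back to $Y\times S^2$ multiplies it by $S^2$. Let $S\subset Y$ be properly embedded. Make $g|_S$ regular, extend this small perturbation to $Y$, and apply Lemma \ref{lem:generic} relative to $S$. Then $g$ and $g|_S$ are both regular. Over $S$ the operator $D$ is already onto on $f^*TS\oplus\cE^0$, so $f$ is transverse to $S$, and $f^{-1}(S)=Z_{g|_S}$. For $g|_S$ we may use the restrictions of $V_0$, $\theta$ and $V_1$; then $W$ is replaced by the preimage of $f^*TS$ in $W$. So $Z_{g|_S}$ has the induced complex structure, and $\Phi(g)|_S=\Phi(g|_S)$.

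(c) Write the line bundle $L$ as the range of a smooth rank one projection $q:Y\to M_l(\CC)$. Then $L\cdot[g]=[1+k\otimes q]$. The zeros of this section are the pairs $(p\otimes q,\lambda)$ with $(p,\lambda)\in Z_g$, and
\[
\cE_{p\otimes q}=(\cE_p\otimes q)\oplus\bigl(\cE_p\otimes(1-q)M_l(\CC)q\bigr).
\]
Since $q(dq)q=0$, Remark \ref{rem:block} applies with $B'v=kp\otimes(d_vq)q$ and $C'=0$. Therefore $\Phi(L\cdot[g])=f_![t\otimes q]=L\cdot f_![t]$.

(d) The class is represented by $g(x,z)=1+(\gamma(x)-1)t(z)$. Its zeros are given by $x=0$, $p=t(z)$ and $\lambda=1$. There $C=0$, and for a connection pulled back from $Z$,
\[
B(v_x,v_z)=-iv_x\,p-2(\nabla_{v_z}t)p .
\]
The last term has trace zero. So $g$ is regular, $\ker\hat D=\{(v,-Bv)\}$, and $\operatorname{Im}\operatorname{tr}e=v_x$ on this kernel. Taking $V_0=0$, we see that the cycle is $\{0\}\times Z$, framed by the positive $x$-direction. Its push-forward is $\beta\times[t]$.

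(e) Extension by zero from $Y\times\CC$ to $Y\times S^2$ is injective. It sends $\xi\times\beta_\CC$ to $(L-1)\cdot\mathrm{pr}^*\xi$, where $L$ is a Hopf bundle. So (e) follows from (a), (b) and (c).
\end{proof}

\subsection{The eigenline formula}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
It remains to prove that $\Phi$ is the identity. We show that $1-\Phi$ is both nilpotent and idempotent.

A twisting on $\RR^j$ is trivial. The group $K^1(\RR^j)$ vanishes for even $j$, and is generated by $\beta\times\beta_\CC^{(j-1)/2}$ for odd $j$. So $\Phi=1$ on $\RR^j$, by (d) and (e).

Choose a smooth triangulation of $Y$, and let $U_j$ be the complement of the $(j-1)$-skeleton. Thus $U_0=Y$ and $U_{n+1}=\emptyset$. The difference $S_j=U_j-U_{j+1}$ is a properly embedded submanifold of $U_j$ and a disjoint union of copies of $\RR^j$. By (a) and (b), $\Phi$ acts on the exact sequence
\[
K^1_\sigma(U_{j+1})\longrightarrow K^1_\sigma(U_j)\longrightarrow K^1_\sigma(S_j)
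\]
and is the identity on the last term. Hence $1-\Phi$ maps the middle term into the image of the first. It follows that $(1-\Phi)^{n+1}=0$ on $K^1_\sigma(Y)$.

Now let $\xi=\Phi(g)=f_![t]$. For large $N$, lift $f$ to an embedding $Z_g\to Y\times\CC^N$. The framing identifies a tubular neighbourhood with $\RR\times Z_g\times\CC^N$. Parallel transport identifies the twisting there with the pull-back of $f^*\cA$. By the definition of $f_!$, the class $\xi\times\beta_\CC^N$ is the extension by zero of $\beta\times[t]\times\beta_\CC^N$. It is therefore fixed by $\Phi$, by (b), (d) and (e). By (e) and Bott periodicity, $\Phi(\xi)=\xi$. So $\Phi^2=\Phi$, and
\[
1-\Phi=(1-\Phi)^{n+1}=0.\qedhere
\]
\end{proof}

\section{Image of the push-forward map}

\subsection{Push-forward from immersed hypersurfaces}

We use Hirsch's theorem \cite{Hi}: if $\dim Z<\dim Y$, every bundle monomorphism $TZ\to TY$ is homotopic through monomorphisms to the differential of an immersion.

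\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Write $\xi\in K^1_\sigma(Y)$ as $f_![t]$ by Theorem \ref{thm:formula}, with $Z=Z_g$ and a framing
\[
TZ\oplus\RR\oplus\RR^N\cong f^*TY\oplus\RR^N .
\]
The Stiefel manifold of $N$-frames in $\RR^{n+N}$ is $(n-1)$-connected, and $\dim Z=n-1$. So the two resulting monomorphisms $\RR^N\to f^*TY\oplus\RR^N$ are homotopic. The framing is therefore homotopic to the stabilization of an isomorphism $TZ\oplus\RR\cong f^*TY$. By Hirsch's theorem, the framed map $f$ is homotopic to a cooriented immersion $f'$, framed by its normal vector. Transport $t$ along the homotopy to a line $t'$. Then $\xi=f'_![t']$, and $[t']$ is $1$ in the trivialization defined by $t'$. This proves (1).

For $\xi\in K^0_\sigma(Y)$, apply (1) to $\beta\times\xi\in K^1_\sigma(\RR\times Y)$ and push forward to $Y$. This proves (2).
\end{proof}

\subsection{Leading terms of charges}

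For the rest of this section $Y$ is closed and connected. The spectral sequence gives a homomorphism $\ell_1:K^1_\sigma(Y)\to H^1(Y,\ZZ)$, which takes a class to its leading term.

\begin{proposition}\label{prop:low}
If $Y$ is oriented and $n\le4$, the charges of embedded branes generate $K^1_\sigma(Y)$.
\end{proposition}

\begin{proof}
The kernel of $\ell_1$ is the image of $H^3(Y,\ZZ)$. It is generated by the charges of points if $n=3$, and of embedded circles if $n=4$. So it suffices to represent each non-zero $x$ in the image of $\ell_1$ by a cooriented embedded hypersurface $Q$ with $\sigma|_Q=0$. For $n\le3$, any hypersurface dual to $x$ will do.

Let $n=4$. Then $\sigma\cup x=-d_3x=0$. We use a standard tubing argument. Choose $Q$ dual to $x$ with as few components as possible. A component of $Y-Q$ cannot meet the positive sides of two components of $Q$, or the negative sides of two, since these could then be joined by a tube. As $x\ne0$, the dual graph is thus a directed cycle. So the components $Q_i$ are homologous to each other. The numbers $\langle\sigma,[Q_i]\rangle$ are equal and have sum zero, which gives $\sigma|_Q=0$.
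\end{proof}

From now on $\sigma$ has infinite order. Then $d_3$ is injective on $H^0$, so all even classes have rank zero. Writing $K^2_\sigma=K^0_\sigma$, we have leading term homomorphisms
\[
\ell_d:K^d_\sigma(Y)\longrightarrow H^d(Y,\ZZ),\qquad d=1,2 .
\]
Wherever the twisting is trivialized, these are the class of the determinant and the first Chern class. Rationally, $\ell_d$ is then the degree $d$ part of the Chern character. We write $f_*$ for the Gysin map in cohomology.

\begin{lemma}\label{lem:leading}
Let $d\in\{1,2\}$, and let $\xi\in K^d_\sigma(Y)$ be the charge of a connected immersed brane of multiplicity at most $r$. Then $\ell_d(\xi)$ is an integer multiple of $f'_*(1)$ for some cooriented immersion $f':Q'\to Y$ of a closed, possibly empty, manifold, with codimension $d$, multiplicity at most $r$, and $f'^*\sigma=0$.
\end{lemma}

\begin{proof}
Let the brane $(Q,f,\eta)$ have codimension $c$. If $c=0$, then $f$ is a finite covering with $f^*\sigma=0$. By transfer, $\sigma$ would have finite order, so this case does not occur. If $c>d$, then $f$ can be moved off the $d$-skeleton, and $\ell_d(\xi)=0$.

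Let $1\le c\le d$. Then $W_3(\nu)=0$, so $f^*\sigma=0$. Moreover $\ell_d(\xi)=\pm f_*(a)$, where $a\in H^{d-c}(Q,\ZZ)$ is the rank of $\eta$ if $c=d$, and is $\ell_1(\eta)$ otherwise. To see this, restrict to a regular neighbourhood of the $2$-skeleton. This restriction is injective on $H^d$ and trivializes the twisting. The formula then holds because the cohomological Thom class is the leading term of the K-theoretic one.

If $c=d$, take $Q'=Q$. If $c=1$ and $d=2$, take for $Q'$ a hypersurface in $Q$ dual to $a$.
\end{proof}

\subsection{Embeddings and immersions of bounded multiplicity}

Let $A$ be a unipotent linear automorphism of a torus $T$. Its mapping torus $T_A$ is a nilmanifold, hence parallelizable. On $\Lambda^*=H^*(T,\QQ)$ we have $A^*=e^\delta$ for a nilpotent derivation $\delta$.

Let $M$ be a closed spin manifold with a line bundle $L$, and put $\omega=c_1(L)$. Suppose that, for some $m\ge1$,
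\begin{equation}\label{eq:M}
H^*(M,\QQ)=\QQ[\omega]/(\omega^{m+1})\otimes{\textstyle\bigwedge}^*H^1(M,\QQ).
\end{equation}
This condition is preserved when $M$ is multiplied by a circle.

The closed spin manifold $Y=T_A\times M$ is the mapping torus of $A\times1$ on $F=T\times M$. Form a twisting on $Y$ from the trivial one on $F\times[0,1]$, by gluing the ends with
\[
\cK(\cH)=\cK(L\otimes\cH)\cong\cK(\cH).
\]
Here the second isomorphism comes from a trivialization of the Hilbert bundle $L\otimes\cH$. The class of this twisting is $\sigma=\pm u\cup\omega$, where $u$ is pulled back from the generator of the base circle. It has infinite order.

With the appropriate direction of gluing, the Mayer--Vietoris sequence shows that the image of $K^*_\sigma(Y)$ in $K^*(F)$ consists of the solutions of $(A\times1)^*\zeta=L\cdot\zeta$. The operators $\delta$ and $\omega$ commute and are nilpotent, so $e^\delta-e^\omega$ is $\delta-\omega$ times an invertible operator. Hence, as $\xi$ ranges over $K^*_\sigma(Y)\otimes\QQ$, the class $\chi=ch(\xi|_F)$ ranges exactly over the solutions of
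\begin{equation}\label{eq:flat}
\delta\chi=\omega\chi\qquad\text{in }H^*(F,\QQ).
\end{equation}

The polynomials in the next lemma are related to the Koschorke-type characteristic classes of \cite{AS2,Go,Ho}. They are not additive, so they do not by themselves obstruct sums of branes. Equation \eqref{eq:flat} will turn them into a linear obstruction.

\begin{lemma}\label{lem:relations}
Let $f:Q\to Y$ be a cooriented immersion of a closed manifold, of codimension $d\in\{1,2\}$, with $f^*\sigma=0$. Then \eqref{eq:flat} has a solution $\chi=\sum x_i$, with $x_i\in H^{d+2i}(F,\QQ)$ and $x_0=f_*(1)|_F$, such that:
\begin{enumerate}
\item if $d=1$ and $f$ has multiplicity at most $r$, then $x_0x_1\cdots x_r=0$;
\item if $d=2$ and $f$ is an embedding, then $x_1^2=2x_0x_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the fibre $F$ transverse to $f$, and let $j:Q_F\to F$ be the restriction of $f$ to $Q_F=f^{-1}(F)$. Choose a line $t$ along $f$. In the given trivialization of the twisting over $F$, it defines a line bundle on $Q_F$. Let $b$ be its first Chern class. For $\eta\in K^0(Q)\otimes\QQ$, the ordinary Riemann--Roch theorem gives
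\[
ch\bigl(f_!(\eta\cdot[t])|_F\bigr)=j_*\bigl(e^b\,ch(\eta)\,\tau(\nu)\bigr),
\]
where $\tau(\nu)\in H^{even}(Q,\QQ)$ is an invertible characteristic class of the normal bundle. Choose $\eta$ with $ch(\eta)=\tau(\nu)^{-1}$. Then $\chi=j_*(e^b)$ solves \eqref{eq:flat}, and $x_i=j_*(b^i)/i!$.

In case (1), extend $j$ to a local diffeomorphism $Q_F\times(-\epsilon,\epsilon)\to F$. For small $\epsilon$ it still has multiplicity at most $r$. Otherwise, let $\epsilon\to0$ and take a limit of $(r+1)$-tuples of distinct points with a common image. Local injectivity keeps the limit points distinct, which contradicts the bound for $j$. So $r+1$ distinct parallel copies $j_0,\dots,j_r$ of $j$ have no common image point. The class $x_i$ vanishes on the complement of the image of $j_i$. These complements cover $F$, so the product of the $x_i$ is zero.

In case (2), the self-intersection formula $j_*(a)j_*(a')=j_*(aa'e(\nu))$ shows that both sides equal $j_*(b^2e(\nu))$.
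\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
The first assertion of (3) is Proposition \ref{prop:low}. For the others, consider the homomorphism
\[
\rho:K^d_\sigma(Y)\longrightarrow\Lambda^d,\qquad\rho(\xi)=\ell_d(\xi)|_{T\times pt}.
\]
Its target is torsion free. So it is enough to show that $\rho$ is non-zero and that it vanishes on the charges in question.

We compute modulo the ideal generated by $H^1(M,\QQ)$. The quotient ring is $\Lambda^*\otimes\QQ[\omega]/(\omega^{m+1})$, which is also a subring of $H^*(F,\QQ)$. Write the $\Lambda^d$-component of a solution of \eqref{eq:flat} as $\sum_{i=0}^m w_i\omega^i$. Then
\begin{equation}\label{eq:chain}
\delta w_0=0,\qquad\delta w_i=w_{i-1}\quad(1\le i\le m).
\end{equation}
Conversely, every such chain gives a solution. Thus $\rho\neq0$ if some chain has $w_0\ne0$. By Lemma \ref{lem:leading}, $\rho$ vanishes on the charges in question if $w_0=0$ for the solutions of Lemma \ref{lem:relations}.

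\emph{Odd degree.} Given $r\geq1$, choose an odd $m\ge r(r+1)/2$. Let $M=\CC P^m$, which is spin, and let $A$ be a single Jordan block on $T=T^{m+1}$. Then $\delta^m\ne0$ and $\delta^{m+1}=0$ on $\Lambda^1$, so $\rho\ne0$.

For a solution as in Lemma \ref{lem:relations}(1), $x_i$ equals $w_i\omega^i$ plus terms of $\Lambda$-degree at least three. The $\Lambda^{r+1}$-component of the relation $x_0\cdots x_r=0$ therefore reads
\[
w_0w_1\cdots w_r\;\omega^{r(r+1)/2}=0 .
\]
If $w_0\ne0$, then $w_0,\dots,w_r$ are linearly independent by \eqref{eq:chain}, and the left side is non-zero. So $w_0=0$. This proves (4), with $\dim Y=3m+2$. The case $r=m=1$ has dimension five. Multiplying $M$ by circles gives the odd examples in (3) for all $n\ge5$.

\emph{Even degree.} Let $M$ be the mapping torus of the involution of $S^2\times S^2$ which exchanges the factors. It is orientable. It is also spin, because $H^2(M,\ZZ_2)$ injects into the cohomology of the simply connected fibre. The sum of the two generators of $H^2(S^2\times S^2,\ZZ)$ extends to a class $\omega$ on $M$, and \eqref{eq:M} holds with $m=2$.

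Let $T=T^4$, and let $A$ have two Jordan blocks of size two. Then $\dim Y=10$. The space $\Lambda^1$ has a basis $a_0,a_1,b_0,b_1$ with
\[
\delta a_1=a_0,\qquad \delta b_1=b_0,\qquad \delta a_0=\delta b_0=0.
\]
If $\kappa$ is the coefficient of $a_1b_1$ in $w_2$, then $w_0=\delta^2w_2=2\kappa\,a_0b_0$. The choice $w_2=a_1b_1$ shows that $\rho\ne0$.

Now take a solution as in Lemma \ref{lem:relations}(2). Since $\delta$ vanishes on $\Lambda^0$ and $\Lambda^4$, the corresponding components of $\chi$ are multiples of $\omega^2$. So for some $c\in\QQ$,
\[
x_0=w_0,\qquad x_1=w_1\omega+c\,\omega^2,\qquad x_2=w_2\omega^2 .
\]
The relation $x_1^2=2x_0x_2$ gives $w_1^2=2w_0w_2$. On the other hand, $0=\delta(w_1w_2)=w_0w_2+w_1^2$. Hence
\[
0=w_0w_2=2\kappa^2a_0b_0a_1b_1,
\]
so $\kappa=0$ and $w_0=0$. Multiplying $M$ by circles gives all $n\ge10$.
\end{proof}

\subsection{Immersions in even degree}

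Steenrod squares were used by Grant and Sz\H ucs \cite{GS} to obstruct the realization of homology classes by immersions. We apply them on the total space of the $K(\ZZ,2)$-bundle defined by the twisting. In this subsection cohomology has $\ZZ_2$ coefficients unless stated otherwise.

Let $\Gamma=BU(1)$, regarded as a topological abelian group, so that $H^*(\Gamma)=\ZZ_2[z]$. Let $\pi:\tilde Y\to Y$ be the principal $\Gamma$-bundle with class $\sigma$, and let $\mu:\Gamma\times\tilde Y\to\tilde Y$ be the action.

\begin{lemma}\label{lem:Sq}
Let $f:Q\to Y$ be a cooriented codimension two immersion of a closed manifold with $f^*\sigma=0$, and put $x_0=\pi^*f_*(1)$. There are classes $x_1\in H^4(\tilde Y)$ and $x_2\in H^6(\tilde Y)$ with
\begin{equation}\label{eq:Sq}
\mu^*x_1=1\times x_1+z\times x_0,\qquad x_1^2=Sq^2x_2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $f^*\tilde Y\cong Q\times\Gamma$, the map $f$ is covered by an equivariant map $\tilde f:Q\times\Gamma\to\tilde Y$. Lift $f$ to an embedding in $Y\times\RR^N$, and pull a tubular neighbourhood back to $\tilde Y\times\RR^N$. The resulting collapse map is $\Gamma$-equivariant and defines a Gysin map $\tilde f_*$, with $\tilde f_*(1)=x_0$. Put $x_i=\tilde f_*(z^i)$. The first relation follows from equivariance, because $z$ is primitive.

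The normal bundle has total Stiefel--Whitney class $1+w$, with $w=w_2(\nu)$. So $Sq\,\tilde f_*(a)=\tilde f_*((1+w)Sq\,a)$. Since $Sq\,z=z+z^2$ and $Sq\,z^2=z^2+z^4$, we obtain
\[
x_1^2=Sq^4x_1=\tilde f_*(wz^2)=Sq^2x_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
Let $G=U(2)\times U(2)$, and let $\bar G$ be its quotient by the diagonal circle of scalars. The action of $\bar G$ on $\operatorname{End}(\CC^2\oplus\CC^2)\otimes\cK(\cH)$ defines a twisting on $B\bar G$. The corresponding principal $\Gamma$-bundle is $BG\to B\bar G$. Here $\Gamma$ acts by tensoring both universal bundles $V,V'$ with a line bundle.

Choose an $8$-connected map $X_0\to B\bar G$ from a finite simplicial complex of dimension $8$. The two summands $\CC^2$ give projections of rank two. Their difference is a twisted K-class of rank zero on $X_0$. Put $X=X_0\vee S^3$. Extend the twisting by a generator of $H^3(S^3,\ZZ)$, and extend the K-class by zero.

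For $n\ge16$, embed $X$ in $\RR^{n+1}$, and let $Y$ be the boundary of a smooth regular neighbourhood. It is a closed stably parallelizable $n$-manifold. By general position the projection $Y\to X$ is $(n-8)$-connected, so it has a homotopy section $s:X\to Y$. Let $\sigma$ and $\xi\in K^0_\sigma(Y)$ be the pull-backs of the twisting and of the K-class. The section shows that $\sigma$ has infinite order.

Let $\tilde X_0$ be the restriction of $s^*\tilde Y$ to $X_0$. It has an equivariant $8$-connected map to $BG$. Hence
\[
H^*(BG)=\ZZ_2[c_1,c_2,c_1',c_2']\longrightarrow H^*(\tilde X_0)
\]
is bijective below degree $8$ and injective in degree $8$. The same holds after taking products with $\Gamma$. Let $\rho:K^0_\sigma(Y)\to H^2(\tilde X_0)$ be $\ell_2$ followed by reduction mod $2$ and pull-back. Since $\xi$ pulls back to $[V]-[V']$, we have $\rho(\xi)=c_1+c_1'\ne0$.

We claim that $\rho$ vanishes on the charges of all immersed branes. By Lemma \ref{lem:leading}, it suffices to show that the class $x_0$ of Lemma \ref{lem:Sq} vanishes on $\tilde X_0$. The pull-backs of $x_0,x_1,x_2$ come from unique classes on $BG$, and these satisfy \eqref{eq:Sq}.

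Restrict to $BSU(2)\times BSU(2)$. Its cohomology $\ZZ_2[c_2,c_2']$ vanishes in degree $6$. So there $x_1^2=Sq^2x_2=0$, and thus $x_1=0$. It follows that on $BG$ the class $x_1$ is a polynomial in $c_1$ and $c_1'$. But $\mu^*c_1=c_1+2z=c_1$, and likewise for $c_1'$. So $\mu^*x_1=1\times x_1$, and the first relation in \eqref{eq:Sq} gives $x_0=0$.
\end{proof}

\section{Some applications}

\subsection{A twisted Segal--Becker splitting}

For $i=0,1$, let $\Omega^i_\sigma(Y)$ be the bordism group of closed $(n-i)$-manifolds $Z$ equipped with a map $f:Z\to Y$, a stable isomorphism $TZ\oplus\RR^i\cong f^*TY$, and a line $t$ along $f$.

\begin{corollary}
For every manifold $Y$ and every twisting, the push-forward map
\[
\Omega^i_\sigma(Y)\longrightarrow K^i_\sigma(Y),\qquad (Z,f,t)\mapsto f_![t],
\]
has a canonical section as a map of sets. For $i=0$ the section is additive, so $K^0_\sigma(Y)$ is a direct summand of $\Omega^0_\sigma(Y)$.
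\end{corollary}

\begin{proof}
The first paragraph of the proof of Proposition \ref{prop:Phi} shows that the class of $Z_g$ in $\Omega^1_\sigma(Y)$ depends only on $[g]$. By Theorem \ref{thm:formula}, this defines a section. For $i=0$, use $K^0_\sigma(Y)\cong K^1_\sigma(\RR\times Y)$ and $\Omega^0_\sigma(Y)\cong\Omega^1_\sigma(\RR\times Y)$. After a translation in $\RR$, two regular representatives $g,h$ differ from $1$ on sets with disjoint closures. Then $[gh]=[g]+[h]$, and $Z_{gh}=Z_g\sqcup Z_h$ as framed cycles.
\end{proof}

\subsection{General push-forward maps and the index}

Let $h:X\to Y$ be any map to which \eqref{eq:CW} applies, and let $\xi\in K^i_{h^*\sigma+W_3(h)}(X)$ with $i\in\{0,1\}$. Apply Theorem \ref{thm:main} on $X$ and use functoriality. This gives a stably framed map $f:Z\to X$, with $\dim Z=\dim X-i$, such that
\[
h_!(\xi)=(hf)_!(1),
\]
where the twisting $(hf)^*\sigma+W_3(hf)$ is trivialized. So every value of \eqref{eq:CW} is the push-forward of the untwisted class $1$, from a manifold of dimension at most $\dim X$.

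In particular, let $X$ be closed, oriented and even-dimensional, let $Y$ be a point, and let $\xi$ be the class of a Clifford module. By \cite[Theorem 1.1(2)]{CW}, $h_!(\xi)$ is the index of its Dirac operator. Here $Z$ is a $Spin^c$ manifold of the same dimension as $X$, with $TZ$ stably isomorphic to $f^*TX$. By the projection formula, for every vector bundle $E$ on $X$, the Dirac operator of the Clifford module coupled to $E$ has the same index as the $Spin^c$ Dirac operator of $Z$ coupled to $f^*E$.

\subsection{D-brane charges}

Let $Y$ be a closed spin $10$-manifold with a $B$-field of class $\sigma$. By Theorem \ref{thm:main}(1), every class in $K^1_\sigma(Y)$ is the charge of an anomaly-free nine-dimensional brane with a rank one Chan--Paton bundle, provided that the brane may cross itself. By Theorem \ref{thm:main}(3), the embedded branes of \cite{CW} can miss charges of infinite order in either parity, even when all dimensions and all Chan--Paton classes are used together.

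\end{document}
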